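\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Open problem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\err}{\mathrm{err}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Quantum annealing outperforms thermal annealing\\ on the binary perceptron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study thermal and quantum annealing for the binary perceptron, both driven by the number of violated constraints. Statistical physics predicts that thermal annealing is frozen at every positive constraint density. Baldassi and Zecchina conjectured that quantum annealing escapes this fate, which would separate the two algorithms on a natural random problem.

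We prove such a separation for approximate optimization. At every density, the Metropolis chain from a random start does not improve on random guessing within $\exp(N^{1/4-\varepsilon})$ steps. This holds at every constant temperature, and for every schedule whose temperature stays bounded, even an adaptive one. Quantum annealing with a linear ramp, run for a time independent of $N$, achieves a constant fraction of the best possible improvement over random guessing at every density. Its error rate tends to $0$ as the density tends to $0$.

The proofs use neither the overlap gap property nor a spectral gap for the $N$-qubit Hamiltonian. For the thermal chain, we build a change of the disorder that moves the energy of one configuration and almost fixes all others nearby. For the quantum evolution, we show that each constraint approximately follows a one-dimensional Schr\"odinger equation.
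\end{abstract}

\section{Introduction}

The binary perceptron asks for a sign vector in dimension $N$ that satisfies $M$ random linear constraints. Since the work of Gardner and Derrida \cite{GD88} and of Krauth and M\'ezard \cite{KM89}, it has been a test case for the idea that the geometry of a random problem decides which algorithms can solve it. Almost all of its solutions are isolated, yet efficient algorithms find solutions at small positive densities. Gong, Huang, Li and Sellke \cite{GHLS26} showed that stable algorithms which succeed with high probability avoid the isolated ones.

Behind this picture is an older question about physical dynamics: which kinds of fluctuation are trapped by this landscape, and which are not? Stability arguments do not reach Markov chains run for a long time, and they give no positive results. This paper treats the two standard cases, thermal and quantum fluctuations.

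\subsection{Perceptron models}

Let $G$ be an $M\times N$ matrix with i.i.d.\ standard Gaussian entries and rows $g^1,\dots,g^M$. We take $M/N\to\alpha\in(0,\infty)$. Fix a closed interval $U\subset\R$ with endpoints $-\infty<\kappa<\kappa'\le\infty$, and let $V=\mathbf 1_{\R\setminus U}$. The \emph{energy} of $\sigma\in\Sigma_N=\{-1,+1\}^N$ is its number of errors,
\[
\cE(\sigma)=\sum_{a=1}^M V\Big(\frac{\la g^a,\sigma\ra}{\sqrt N}\Big).
\]
A half-line $U$ gives the asymmetric perceptron, and a symmetric interval gives the symmetric perceptron of \cite{APZ19}. A random guess violates each constraint with probability
\[
p=\PP[Z\notin U]\in(0,1),\qquad Z\sim\mathcal N(0,1).
\]
In the classical case $U=[0,\infty)$ we have $p=1/2$.

\paragraph{Strong freezing.}
At every positive density, all but a vanishing fraction of the zeros of $\cE$ are at linear Hamming distance from every other zero \cite{PX21,ALS21,GL26}. The algorithms of \cite{KR98,ALS22} still succeed at small density. The accepted explanation is that they find rare dense regions of solutions \cite{BILSZ15,ALS22}.

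\paragraph{Thermal annealing.}
Horner \cite{Hor92} used dynamical mean-field theory to predict that Monte Carlo dynamics for $\cE$ is frozen at every positive density and temperature. A recent replica computation agrees \cite{MPZ26}. A strong form of the prediction appears in \cite{BZ18}: as $N\to\infty$, simulated annealing should stay at its initial energy density for an exponentially long time.

\paragraph{Quantum annealing.}
Quantum annealing \cite{KN98,FGG+01} replaces thermal noise by a transverse field. Baldassi and Zecchina \cite{BZ18} gave replica and Monte Carlo evidence that these fluctuations lead to the dense regions of the perceptron. They conjectured that the real-time quantum dynamics does the same, and so is exponentially faster than thermal annealing.

\subsection{Main results: a separation between the two annealers}

Our results are as follows.
\begin{itemize}
\item At every density, thermal annealing at bounded temperature stays within polylogarithmic distance of its starting point for a stretched-exponential time (Theorem~\ref{thm:thermal}). No constant temperature beats random guessing in that time (Corollary~\ref{cor:thermal}).
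\item At every density, quantum annealing beats random guessing in constant time, by a margin of the optimal order. At small density its error rate is $O(\alpha^{1/9})$ (Theorem~\ref{thm:quantum}).
\end{itemize}
For example, take $U=[0,\infty)$ and a small fixed $\alpha$. With probability $0.99$, quantum annealing satisfies $99\%$ of the constraints in constant time. With high probability, the Metropolis chain does not reach $51\%$ in $\exp(N^{0.24})$ steps.

These results fall short of the full prediction of \cite{BZ18} in three ways. The quantum annealer is shown to reach small error, not zero error. The thermal lower bound is stretched exponential, not exponential. It also does not cover schedules that cool gradually from temperatures above $N^{1/4-\varepsilon}$. We return to these points in Section~\ref{sec:discussion}. The comparison is between two annealers on one cost function; we claim no advantage over all classical algorithms.

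We now give the formal statements. Write $\sigma^i$ for $\sigma$ with its $i$-th coordinate flipped.

\subsubsection{Thermal annealing is frozen}

\begin{definition}[Thermal annealing]
Start from $\sigma_0\in\Sigma_N$, independent of $G$. At step $t\ge1$, choose $i$ uniformly from $\{1,\dots,N\}$ and let $\Delta=\cE(\sigma_{t-1}^i)-\cE(\sigma_{t-1})$. Set $\sigma_t=\sigma_{t-1}^i$ with probability $\min\{1,e^{-\beta_t\Delta}\}$, and otherwise set $\sigma_t=\sigma_{t-1}$. The inverse temperature $\beta_t\in[0,\infty]$ may depend on $G$ and on the past of the chain.
\end{definition}

Everything below also holds for the heat-bath rule, which accepts with probability $1/(1+e^{\beta_t\Delta})$.

\begin{theorem}\label{thm:thermal}
Fix $\alpha$ and $U$, and let $N$ be sufficiently large. Let $n$ be an integer with
\begin{equation}\label{eq:n}
(\log N)^{40}\le n\le N^{1/100}.
\end{equation}
Let $\beta_*>0$ and $T\ge1$, both possibly depending on $N$, and suppose that $\beta_t\ge\beta_*$ for all $t$. Then with probability at least
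\[
1-e^{-n}-T\exp\big(-\beta_*N^{1/4}/n^2\big),
\]
we have $d_{\rm H}(\sigma_t,\sigma_0)<n$ and $\cE(\sigma_t)\ge\cE(\sigma_0)-nN^{1/4}$ for all $t\le T$.
\end{theorem}

\begin{corollary}\label{cor:thermal}
Fix $\alpha$, $U$ and $\delta,\varepsilon>0$, and let $\sigma_0$ be uniform. Suppose that either
\begin{enumerate}[label=(\roman*)]
\item $\beta_t\ge\beta_*$ for all $t$, where $\beta_*>0$ does not depend on $N$; or
\item $\beta_t=\beta$ for all $t$, where $\beta=\beta(N)\in[0,\infty]$ is deterministic and arbitrary.
\end{enumerate}
Then there is $c>0$ such that, for all large $N$,
\[
\PP\Big[\cE(\sigma_t)\le(p-\delta)M\text{ for some }t\le\exp(N^{1/4-\varepsilon})\Big]\le\exp(-N^c).
\]
\end{corollary}

\begin{remark}[On the schedule]
Case (i) includes every cooling schedule whose initial temperature does not depend on $N$, and it allows reheating. By a union bound, $\exp(N^c/2)$ random restarts do not help. Theorem~\ref{thm:thermal} still gives freezing for time $\exp(N^{\varepsilon/2})$ when the temperature is as large as $N^{1/4-\varepsilon}$. The exponent $1/4$ is natural here, since a typical flip changes $\cE$ by an amount of order $N^{1/4}$.
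\end{remark}

\subsubsection{Quantum annealing is not frozen}

For $\psi:\Sigma_N\to\mathbb C$, let
\[
(\nabla_i\psi)(\sigma)=\tfrac12\big(\psi(\sigma)-\psi(\sigma^i)\big),\qquad K=\sum_{i=1}^N\nabla_i .
\]
In Pauli notation $K=\frac12\sum_i(1-X_i)$, the usual transverse field. We regard $\cE$ as a multiplication operator.

\begin{definition}[Quantum annealing]
Fix $\Lambda,T>0$ and let $\lambda(t)=\Lambda t/T$. Solve
\begin{equation}\label{eq:QA}
\mathrm i\,\partial_t\psi_t=\big(K+\lambda(t)\cE\big)\psi_t,\qquad\psi_0\equiv2^{-N/2},
\end{equation}
and output $\sigma$ with probability $|\psi_T(\sigma)|^2$. The \emph{error rate} is $\err_N(\Lambda,T)=\EE[\cE(\sigma)]/M$, averaged over $G$ and the measurement.
\end{definition}

Below, $\Lambda$ and $T$ do not depend on $N$. Standard product formulas then simulate \eqref{eq:QA} with $\mathrm{poly}(N)$ gates.

\begin{theorem}\label{thm:quantum}
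There are $c,C>0$, depending only on $U$, such that the following hold.
\begin{enumerate}[label=(\alph*)]
\item For every $\alpha>0$ there is $\Lambda>0$ with
\[
\limsup_{N\to\infty}\err_N(\Lambda,2\pi)\le p-\frac{c}{1+\sqrt\alpha}.
\]
\item For every $\alpha\in(0,1]$, taking $\Lambda=\alpha^{-1/9}$ and $T=\Lambda^{5/2}$ gives
\[
\limsup_{N\to\infty}\err_N(\Lambda,T)\le C\alpha^{1/9}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}[Optimality of (a)]
By Hoeffding's inequality and a union bound, $\min_\sigma\cE(\sigma)/M\ge p-\sqrt{(\log2)/(2\alpha)}-o(1)$ with high probability. So no algorithm improves on $p$ by more than a constant times $1/(1+\sqrt\alpha)$. We have not optimized the exponent in (b).
\end{remark}

\subsubsection{Reduction to one dimension}

Theorem~\ref{thm:quantum} follows from a comparison with a single oscillator. Let $\gamma$ be the standard Gaussian measure on $\R$, and let $\cL=-\partial_y^2+y\,\partial_y$ be the Ornstein--Uhlenbeck operator on $L^2(\gamma)$. Let $f_t$ solve
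\begin{equation}\label{eq:1d}
\mathrm i\,\partial_tf_t=\big(\cL+\lambda(t)V\big)f_t,\qquad f_0\equiv1 .
\end{equation}

\begin{theorem}\label{thm:reduction}
For all $\alpha,\Lambda,T>0$,
\[
\limsup_{N\to\infty}\Big|\sqrt{\err_N(\Lambda,T)}-\|Vf_T\|_{L^2(\gamma)}\Big|
\le2\Lambda T\sqrt{\alpha\Lambda\min\{1,2\Lambda T\}} .
\]
\end{theorem}

\subsection{Related work}

\subsubsection{Isolated solutions and Markov chains}
The hardness results of \cite{GHLS26} concern stable algorithms, and those of \cite{LS26} concern online algorithms. Neither class is known to contain long runs of a Markov chain. Our thermal argument starts from an observation in \cite{GHLS26}: a tiny perturbation of $G$ is enough to change which nearly tight constraints are satisfied. We need a perturbation that acts on a single configuration.

Slow mixing is usually proved from a worst-case start, as in \cite{Jer92,Sel25}. This says little about an algorithm that starts at a random point. Lower bounds from a natural start are rarer; see \cite{CMZ23} for planted cliques. Barbier \cite{Bar24} studied the trapping of Monte Carlo dynamics in the symmetric perceptron by physics methods. We know of no earlier proof of dynamical freezing from a random start in a perceptron model.

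\subsubsection{Quantum versus thermal annealing}
Farhi, Goldstone and Gutmann \cite{FGG02} separated the two annealers on symmetric cost functions such as the ``spike''; see also \cite{CH16}. They asked whether the same happens for problems of computational interest. Separations from all classical algorithms are known for specially constructed oracles \cite{SNK12,Zhe26}. To our knowledge, no superpolynomial separation between the two annealers had been proved for a standard random constraint satisfaction problem.

For the perceptron, the evidence in \cite{BZ18,TMB+21} is numerical or based on the replica method. For spin glasses with polynomial Hamiltonians, the large-$N$ limit of the quantum approximate optimization algorithm has a description by spins coupled to bosonic modes \cite{BKL+25,BKS+26}. It has also been related to constant-time annealing \cite{BSSP25}. Theorem~\ref{thm:reduction} is in a similar spirit, but it concerns a discontinuous cost. Its proof is a quantum version of the classical cavity step of adding one constraint \cite{Mez89}.

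\subsection{Technical overview}

\paragraph{Thermal annealing.}
A flip typically changes $\cE$ by about $N^{1/4}$, and a cold chain never accepts an increase of nearly that size. Within distance $n$ of the start, the energy varies by only about $N^{1/4}n^{3/4}$. So a path of length $n$ cannot contain many large drops. To travel, the chain must take nearly flat steps, and at each one it must find the flat step before it proposes any large drop.

We show that such paths are too rare. For each configuration $s$ we construct a map on the disorder that lowers $\cE(s)$ by a prescribed amount and barely changes any other nearby energy. Locally, then, the landscape behaves like a random energy model \cite{Der81,BM04}. Applied to the last vertex of a path, these maps turn one flat step into many disjoint versions of an early large drop. Since a vertex has few early drops, flat steps are unlikely. This shift-and-average step resembles Wegner's estimate \cite{Weg81}.

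\paragraph{Quantum annealing.}
Remove one constraint $g$, and let $\psi^0_t$ be the resulting state. We compare $\psi_t$ with the product $f_t(\la g,\sigma\ra/\sqrt N)\,\psi^0_t(\sigma)$. The other constraints commute with the first factor, so their discontinuities play no role. The only error comes from commuting that factor with $K$. We bound it by the kinetic energy per spin of $\psi^0_t$, which is $O(\alpha\Lambda)$ by energy balance.

The two mechanisms explain the separation. The thermal chain probes the step $V$ at scale $N^{-1/2}$, where it acts as noise. The quantum state spreads each constraint over a scale of order one, where the step is an ordinary bounded potential.

\subsection{Organization}
Section~\ref{sec:landscape} proves three properties of the energy landscape near a fixed point. Section~\ref{sec:proofs} proves the thermal results and then the quantum results. The two parts can be read independently. Section~\ref{sec:discussion} lists open problems.

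\subsection{Notations}
We write $\ell=\log N$, and $d_{\rm H}$ for Hamming distance. Two configurations are \emph{neighbors} if they are at distance $1$. The letters $c,C$ denote positive constants that may change from line to line. In the thermal part they depend only on $\alpha$ and $U$, and $N$ is assumed large. In the quantum part they depend only on $U$.

\subsection{Preliminaries: concentration, isoperimetry and Hermite polynomials}

We use four standard facts.

\emph{Bernstein's inequality.} If $Y_a$ are independent, $|Y_a|\le1$ and $\sum_a\EE Y_a^2\le v$, then
\[
\PP\Big[\Big|\sum_a(Y_a-\EE Y_a)\Big|\ge y\Big]\le2\exp\Big(-\frac{y^2}{2v+2y}\Big).
\]

\emph{Edge isoperimetry} \cite{Har76}. A set of $k$ vertices of the hypercube spans at most $\frac k2\log_2k$ edges.

\emph{Hermite polynomials.} Let $P_0,P_1,\dots$ be the orthonormal Hermite basis of $L^2(\gamma)$. Then $\cL P_k=kP_k$, the polynomial $P_k$ has the parity of $k$, and
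\begin{equation}\label{eq:hermite}
P_k\Big(\frac{z_1+\dots+z_N}{\sqrt N}\Big)=\sum_{|\mu|=k}\sqrt{a_\mu}\,\prod_{i=1}^NP_{\mu_i}(z_i),\qquad a_\mu=\frac{k!}{N^k\prod_i\mu_i!}.
\end{equation}
Here $(a_\mu)_{|\mu|=k}$ is the law of the occupation numbers of $k$ uniform balls in $N$ boxes.

\emph{Duhamel's bound.} Suppose $\mathrm i\partial_t\psi=H(t)\psi$ and $\mathrm i\partial_t\tilde\psi=H(t)\tilde\psi+r_t$, with $H(t)$ self-adjoint. Then
\[
\|\psi_T-\tilde\psi_T\|\le\|\psi_0-\tilde\psi_0\|+\int_0^T\|r_t\|\,dt .
\]
Since $V$ is bounded, the solution of \eqref{eq:1d} is $C^1$ in $L^2(\gamma)$ and stays in the domain of $\cL$ \cite[Section~X.12]{RS75}.

\section{Properties of the energy landscape}\label{sec:landscape}

Fix $\sigma_0\in\Sigma_N$ and an integer $n$ satisfying \eqref{eq:n}. Let $B$ be the Hamming ball of radius $n$ around $\sigma_0$, so that $|B|\le e^{2n\ell}$. We use the scales
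\[
\nu=\frac{N^{1/4}}{\sqrt\ell},\qquad D=\frac{\nu}{\ell\,n^{1/8}},\qquad\eta=N^{1/5}.
\]
By \eqref{eq:n}, we have $2n\eta\le D$.

\subsection{The energy varies little on a small ball}

\begin{proposition}\label{prop:range}
With probability at least $1-e^{-3n}$, every $s\in B$ satisfies
\[
|\cE(s)-\cE(\sigma_0)|\le CN^{1/4}n^{3/4}\ell^{1/2}.
\]
\end{proposition}

\begin{proof}
Let $d=d_{\rm H}(s,\sigma_0)\le n$. For a row $g$, the variables $\la g,s+\sigma_0\ra/2$ and $\la g,s-\sigma_0\ra/2$ are independent centered Gaussians with variances $N-d$ and $d$. The constraint can distinguish $s$ from $\sigma_0$ only if the distance from the first variable to an endpoint of $\sqrt NU$ is at most the absolute value of the second. This has probability at most $C\sqrt{n/N}$.

So $\cE(s)-\cE(\sigma_0)$ is a sum of independent centered terms in $\{0,\pm1\}$, with total variance at most $v=C_1\sqrt{Nn}$. Take $y=C_2N^{1/4}n^{3/4}\ell^{1/2}$, which is $o(v)$. For $C_2$ large, Bernstein's inequality bounds the probability of a deviation $y$ by $2e^{-3n\ell}$. A union bound over $B$ finishes the proof.
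\end{proof}

\subsection{Fragility of a single energy under perturbation}

The next proposition lowers $\cE(s)$ by about $z$ and almost fixes all other energies in $B$. The variable $w_s$ controls the resulting change in probability.

\begin{proposition}\label{prop:shift}
For each $s\in B$ there is a random variable $w_s=w_s(G)$ with the following property. For each $z\in[-\nu,\nu]$ there are a diffeomorphism $\Phi_{s,z}$ of $\R^{M\times N}$ and an event $\cG_{s,z}$ of probability at least $1-e^{-N^{1/8}}$ such that:
\begin{enumerate}[label=(\roman*)]
\item for $G\in\cG_{s,z}$, the energy $\cE'$ of $\Phi_{s,z}(G)$ satisfies
\[
|\cE'(s)-\cE(s)+z|\le\eta,\qquad|\cE'(s')-\cE(s')|\le\eta\quad\text{for all }s'\in B\setminus\{s\};
\]
\item for all $b\in\R$ and all events $A\subseteq\cG_{s,z}\cap\{zw_s\ge b\}$, we have $\PP[\Phi_{s,z}(A)]\ge c\,e^b\,\PP[A]$.
\end{enumerate}
\end{proposition}

\begin{proof}
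For a row $g$, let $u=\la g,s\ra-\kappa\sqrt N$, and let $\rho$ be the density of $u$. Then $\rho\le N^{-1/2}$ and $\rho(0)\ge cN^{-1/2}$. Put
\[
h(u)=\cos(\sqrt\ell\,u)\,e^{-u^2/2},\qquad t=\frac{z}{M\rho(0)},\qquad\text{so that}\quad|t|\le CN^{-1/4}\ell^{-1/2}.
\]
Let $\Phi_{s,z}$ act on each row by
\[
g\mapsto g+\frac{t\,h(u)}{N}\,s .
\]
This replaces $u$ by $u+th(u)$. It fixes the component of $g$ orthogonal to $s$, which is independent of $u$. Since $|th'|\le C|t|\sqrt\ell=o(1)$, it is a diffeomorphism.

\smallskip
\noindent\emph{Step 1: the mean effect on $s$.}
Let $\bar u=(\kappa'-\kappa)\sqrt N$. Before the map, the constraint holds at $s$ if and only if $0\le u\le\bar u$. After the map, it holds if and only if $u_-\le u\le u_+$, where $u_-+th(u_-)=0$ and $u_++th(u_+)=\bar u$.

Since $h(0)=1$, we have $u_-=-t+O(\sqrt\ell\,t^2)$. If $\bar u$ is finite, then $u_+=\bar u+O(e^{-cN})$; otherwise there is no upper endpoint. Also $\rho(u)=\rho(0)(1+O(N^{-1/2}))$ for $|u|\le1$. Therefore
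\[
\EE[\cE'(s)-\cE(s)]=-M\rho(0)\,t+O(1)=-z+O(1).
\]
Each constraint changes status at $s$ with probability at most $CN^{-3/4}$.

\smallskip
\noindent\emph{Step 2: the mean effect on $s'\ne s$.}
Let $d=d_{\rm H}(s,s')\in[1,2n]$ and $q=1-2d/N$. Then
\[
\la g,s'\ra=q(u+\kappa\sqrt N)+rZ,\qquad r^2=4d(1-d/N)\ge2,
\]
where $Z$ is standard Gaussian, independent of $u$ and unchanged by the map. Let $\Psi(u)$ be the probability, given $u$, that the constraint holds at $s'$. The derivative $\Psi'$ is a signed sum of at most two terms of the form $\frac qr\phi\big(\frac{qu-\mathrm{const}}r\big)$, where $\phi$ is the standard Gaussian density. In particular $|\Psi''|\le C$.

The map increases the probability that the constraint holds at $s'$ by
\[
\int\big(\Psi(u+th(u))-\Psi(u)\big)\rho(u)\,du=t\int h\Psi'\rho\,du+O(t^2N^{-1/2}).
\]
Each of the terms of $e^{-u^2/2}\Psi'(u)\rho(u)$ is a Gaussian density times a factor of size $O(N^{-1/2})$. Its inverse variance is $1+q^2/r^2+1/N\le2$. Against such a density, the integral of $\cos(\sqrt\ell\,u)$ has absolute value at most $e^{-\ell/4}=N^{-1/4}$. Hence
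\[
\big|\EE[\cE'(s')-\cE(s')]\big|\le C\sqrt N\big(|t|N^{-1/4}+t^2\big)=O(1).
\]
Each constraint changes status at $s'$ with probability at most $C|t|\int|h|\rho\,du\le CN^{-3/4}$.

\smallskip
\noindent\emph{Step 3: fluctuations.}
For each $s'\in B$, including $s$, the difference $\cE'(s')-\cE(s')$ is a sum of independent terms in $\{0,\pm1\}$. Their second moments sum to at most $CN^{1/4}$. By Bernstein's inequality, a deviation of $\eta/2$ from the mean has probability at most $2\exp(-cN^{3/20})$. Since $|B|\le e^{2n\ell}$, the bounds in (i) hold with probability at least $1-\frac12e^{-N^{1/8}}$.

\smallskip
\noindent\emph{Step 4: the change of measure.}
Let $u_a$ be the value of $u$ for row $a$. For every event $A$, we have $\PP[\Phi_{s,z}(A)]=\EE[\mathbf 1_AJ]$, where
\[
J=\prod_{a=1}^M\big(1+th'(u_a)\big)\,\frac{\rho(u_a+th(u_a))}{\rho(u_a)} .
\]
Define
\[
w_s=\frac1{M\rho(0)}\sum_{a=1}^M\Big(h'(u_a)-\frac{h(u_a)(u_a+\kappa\sqrt N)}N\Big),
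\]
which does not depend on $z$. Using $\log(1+y)\ge y-y^2$ for $|y|\le1/2$, we get
\[
\log J\ge zw_s-t^2\sum_a\big(h'(u_a)^2+h(u_a)^2\big)\ge zw_s-CN^{-1/2}\sum_ae^{-u_a^2/2}.
\]
The last sum has mean $O(\sqrt N)$. By Bernstein's inequality, it is at most $C\sqrt N$ with probability at least $1-2e^{-c\sqrt N}$. On that event, $\log J\ge zw_s-C$. Let $\cG_{s,z}$ be its intersection with the event from Step~3.
\end{proof}

\subsection{No long path is mostly flat}

For each $v\in\Sigma_N$, fix a linear order $\prec_v$ on the neighbors of $v$, not depending on $G$. Later this will be the order in which the chain proposes them.

\begin{definition}[Drops and flat steps]
Let $v,v'$ be neighbors. The step $(v,v')$ is a \emph{drop} if $\cE(v')<\cE(v)-D$. It is \emph{flat} if $|\cE(v')-\cE(v)|\le D$ and no step $(v,s')$ with $s'\prec_vv'$ is a drop.
\end{definition}

\begin{proposition}\label{prop:paths}
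With probability at least $1-e^{-2n}$, every self-avoiding path of length $n$ from $\sigma_0$ has more than $n/\ell$ steps that are not flat.
\end{proposition}

\begin{proof}
We remove the steps of a path one at a time, starting from its end. For this we need a version of flatness that survives the maps of Proposition~\ref{prop:shift}.

Let $m=\lceil\ell^2\rceil$, and for $0\le k\le n$ let $D_k=D+2(n-k)\eta\in[D,2D]$. Fix $F\subseteq\{1,\dots,n\}$. For a self-avoiding path $\Gamma=(v_0,\dots,v_k)$ with $v_0=\sigma_0$, let $A_\Gamma$ be the event that, for every $i\in F$ with $i\le k$:
\begin{enumerate}[label=(\alph*)]
\item $|\cE(v_i)-\cE(v_{i-1})|\le D_k$;
\item at most $m$ neighbors $s'\prec_{v_{i-1}}v_i$ lie on $\Gamma$ or satisfy $\cE(s')<\cE(v_{i-1})-D_k$.
\end{enumerate}
All configurations appearing here lie in $B$. Let $Q_k=\sum_\Gamma\PP[A_\Gamma]$, where the sum is over such paths of length $k$. Then $Q_0=1$.

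\smallskip
\noindent\emph{Step 1: removing the last vertex.}
Write $\Gamma=(\Gamma',s)$, and let $v$ be the last vertex of $\Gamma'$. The conditions only weaken when $s$ is removed, so $A_\Gamma\subseteq A_{\Gamma'}$. Hence $Q_k\le NQ_{k-1}$ for every $k$. We claim that also
\begin{equation}\label{eq:inherit}
\Phi_{s,z}(A_\Gamma\cap\cG_{s,z})\subseteq A_{\Gamma'}\qquad\text{for all }|z|\le\nu .
\end{equation}
Indeed, an energy difference that does not involve $s$ changes by at most $2\eta=D_{k-1}-D_k$. This gives (a) for $\Gamma'$. It also shows that any $s'\ne s$ counted in (b) for $\Gamma'$ after the map was counted in (b) for $\Gamma$ before the map. The same holds for $s'=s$, because $s$ lies on $\Gamma$. This proves \eqref{eq:inherit}.

\smallskip
\noindent\emph{Step 2: the gain from a step in $F$.}
Suppose $k\in F$. We split $A_\Gamma$ according to the value of $w_s$.

On $\{w_s<-3\ell/\nu\}$, take $z=-\nu$. Then $zw_s\ge3\ell$, so \eqref{eq:inherit} and Proposition~\ref{prop:shift}(ii) give
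\begin{equation}\label{eq:case1}
\PP\big[A_\Gamma\cap\{w_s<-3\ell/\nu\}\big]\le CN^{-3}\,\PP[A_{\Gamma'}]+e^{-N^{1/8}}.
\end{equation}

Now let $A^+_\Gamma=A_\Gamma\cap\{w_s\ge-3\ell/\nu\}$. Take $z_j=10jD$ for $1\le j\le j_*:=\lfloor n^{1/8}/10\rfloor$. Then $z_j\le\nu/\ell$, so $z_jw_s\ge-3$ on $A_\Gamma^+$.

Let $Y_\Gamma$ be the event that $A_{\Gamma'}$ holds and that $s$ is among the first $m+1$ neighbors of $v$, in the order $\prec_v$, whose energy is below $\cE(v)-D_{k-1}$. For a fixed $\Gamma'$, at most $m+1$ of these events can occur, so
\begin{equation}\label{eq:rank}
\sum_s\PP[Y_{(\Gamma',s)}]\le(m+1)\,\PP[A_{\Gamma'}].
\end{equation}

Let $G\in A^+_\Gamma\cap\cG_{s,z_j}$, and let $\cE'$ be the energy of $\Phi_{s,z_j}(G)$. By (a) with $i=k$,
\begin{equation}\label{eq:window}
|\cE'(s)-\cE'(v)+z_j|\le D_{k-1}\le2D .
\end{equation}
In particular $\cE'(s)<\cE'(v)-D_{k-1}$. By (b) with $i=k$, at most $m$ neighbors $s'\prec_vs$ satisfy the same inequality. Together with \eqref{eq:inherit}, this shows that
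\[
\Phi_{s,z_j}(A^+_\Gamma\cap\cG_{s,z_j})\subseteq Y_\Gamma .
\]
By \eqref{eq:window}, these images are disjoint for different $j$. Proposition~\ref{prop:shift}(ii) now gives
\begin{equation}\label{eq:case2}
\PP[A^+_\Gamma]\le\frac C{j_*}\,\PP[Y_\Gamma]+e^{-N^{1/8}}.
\end{equation}

Sum \eqref{eq:case1} and \eqref{eq:case2} over the at most $N^k$ paths $\Gamma$, and use \eqref{eq:rank}. For $k\in F$ we obtain
\[
Q_k\le\Big(\frac{C(m+1)}{j_*}+\frac C{N^2}\Big)Q_{k-1}+2N^ke^{-N^{1/8}}\le n^{-1/16}Q_{k-1}+2N^ke^{-N^{1/8}}.
\]
The second inequality uses $n^{1/16}\ge\ell^{5/2}$.

\smallskip
\noindent\emph{Step 3: the union bound.}
Iterating these bounds, every $F$ with $|F|\ge n-2n/\ell$ satisfies
\[
Q_n\le N^{n-|F|}\,n^{-|F|/16}+2nN^ne^{-N^{1/8}}\le e^{2n}n^{-n/32}+2nN^ne^{-N^{1/8}}.
\]
There are at most $2^n$ such sets $F$. So, with probability at least $1-e^{-2n}$, no event $A_\Gamma$ with $\Gamma$ of length $n$ occurs for any of them.

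Suppose a self-avoiding path $\Gamma=(v_0,\dots,v_n)$ from $\sigma_0$ has at most $n/\ell$ steps that are not flat. By edge isoperimetry, at most $(n+1)\log_2(n+1)/m\le n/\ell$ of its vertices have more than $m$ neighbors on $\Gamma$. Let $F$ be the set of $i$ such that $(v_{i-1},v_i)$ is flat and $v_{i-1}$ is not one of these vertices. Then $|F|\ge n-2n/\ell$, and $A_\Gamma$ occurs for this $F$ because $D_n=D$. We have just excluded this.
\end{proof}

\section{Proofs of main results}\label{sec:proofs}

\subsection{Proof of thermal freezing}

\begin{proof}[Proof of Theorem~\ref{thm:thermal}]
Condition on $\sigma_0$. We generate the proposals from stacks, as in \cite{Wil96}. Attach to each $v\in\Sigma_N$ an independent list of i.i.d.\ uniform neighbors of $v$. Whenever the chain is at $v$, it proposes the next unread entry of that list. This does not change the law of the chain. Let $\prec_v$ be the order of first appearance in the list at $v$. These orders are independent of $G$.

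Put $x=N^{1/4}/n^2$. Since $D/x=n^{15/8}\ell^{-3/2}$, we have
\begin{equation}\label{eq:x}
D>(2n+1)x,\qquad D\ge2\ell x .
\end{equation}
Call the run \emph{tame} if, up to time $T$, it accepts every proposal with $\Delta<-x$ and rejects every proposal with $\Delta>x$. Each step violates this with conditional probability at most $e^{-\beta_*x}$.

With probability at least $1-e^{-n}-Te^{-\beta_*x}$, the run is tame and the conclusions of Propositions~\ref{prop:range} and~\ref{prop:paths} hold. We work on this event.

Maintain the loop erasure of the trajectory. This is a self-avoiding path from $\sigma_0$ to the current state. A move to a vertex off the path appends that vertex. A move to a vertex on the path erases everything after it. Suppose for contradiction that the length of the path first reaches $n$ at a time $t_*\le T$.

Every step of the path is a move that the chain has made, so it raises the energy by at most $x$. Up to time $t_*$, therefore,
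\begin{equation}\label{eq:climb}
\text{the energy rises by at most $nx$ from any vertex of the path to any later one.}
\end{equation}

\smallskip
\noindent\emph{Step 1: drops are never erased.}
Suppose the chain proposes a drop $(v,s)$ by time $t_*$. It accepts, since $D>x$. The vertex $s$ is not already on the path, since \eqref{eq:climb} would then give $\cE(v)\le\cE(s)+nx$. So the step $(v,s)$ is appended.

To erase this step, the chain must move from a vertex $v^+$ at or after $s$ to a vertex $v^-$ at or before $v$. By \eqref{eq:climb} and \eqref{eq:x},
\[
\cE(v^-)-\cE(v^+)\ge(\cE(v)-nx)-(\cE(s)+nx)>D-2nx>x .
\]
A tame run rejects this move. Hence every drop proposed by time $t_*$ is a step of the path at time $t_*$.

\smallskip
\noindent\emph{Step 2: all other steps are flat.}
Let $(v_0,\dots,v_n)$ be the path at time $t_*$, and suppose that $(v_{i-1},v_i)$ is not a drop. Its energy change lies in $[-D,x]$. The path has only one step out of $v_{i-1}$, so by Step~1 no drop has been proposed from $v_{i-1}$. Every $s'\prec_{v_{i-1}}v_i$ was proposed from $v_{i-1}$ before $v_i$ was. So none of them is a drop, and $(v_{i-1},v_i)$ is flat.

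\smallskip
\noindent\emph{Step 3: the contradiction.}
By Proposition~\ref{prop:paths}, the path has more than $n/\ell$ drops. Using \eqref{eq:x},
\[
\cE(\sigma_0)-\cE(v_n)\ge\frac{nD}\ell-nx\ge\frac{nD}{2\ell}=\frac{N^{1/4}n^{7/8}}{2\ell^{5/2}} .
\]
Since $n^{1/8}\ge\ell^5$, this contradicts Proposition~\ref{prop:range}.

So the loop erasure has length less than $n$ up to time $T$, which gives $d_{\rm H}(\sigma_t,\sigma_0)<n$. The energy bound follows from Proposition~\ref{prop:range}.
\end{proof}

The proof uses the acceptance rule only through tameness. It therefore applies to the heat-bath rule, and also to threshold accepting with threshold at most $x$.

\begin{proof}[Proof of Corollary~\ref{cor:thermal}]
We may assume $\varepsilon<1/4$. For each fixed $\sigma$, Hoeffding's inequality gives
\begin{equation}\label{eq:hoeffding}
\PP[\cE(\sigma)\le(p-\delta)M]\le e^{-2\delta^2M}.
\end{equation}
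In case (i), apply Theorem~\ref{thm:thermal} with $n=\lfloor N^{\min\{\varepsilon/3,\,1/100\}}\rfloor$ and $T=\exp(N^{1/4-\varepsilon})$. We have $nN^{1/4}=o(M)$, so the claim follows from \eqref{eq:hoeffding} for $\sigma_0$ with $\delta/2$ in place of $\delta$.

In case (ii), the same argument applies if $\beta\ge\delta^2/2$. Otherwise, consider the Gibbs measure $\pi\propto e^{-\beta\cE}$. It is stationary for the chain and satisfies $e^{-\beta M}\le2^N\pi(\sigma)\le e^{\beta M}$. Given $G$, the law of $\sigma_0$ is at most $e^{\beta M}\pi$, and hence so is the law of $\sigma_t$. Thus $\PP[\sigma_t=\sigma\mid G]\le e^{2\beta M}2^{-N}$. By \eqref{eq:hoeffding},
\[
\PP[\cE(\sigma_t)\le(p-\delta)M]\le e^{2\beta M-2\delta^2M}\le e^{-\delta^2M}.
\]
A union bound over $t$ finishes the proof.
\end{proof}

\subsection{Auxiliary lemmas for the quantum evolution}

For a random vector $\chi\in\mathbb C^{\Sigma_N}$, write $\|\chi\|^2=\EE\sum_\sigma|\chi(\sigma)|^2$. For a function on $\R$, the symbol $\|\cdot\|$ denotes the norm of $L^2(\gamma)$. Let $g=g^1$ and $y(\sigma)=\la g,\sigma\ra/\sqrt N$. Each $y(\sigma)$ is standard Gaussian, so
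\begin{equation}\label{eq:isometry}
\|f(y)\chi\|=\|f\|\,\|\chi\|\qquad\text{whenever $\chi$ is independent of $g$.}
\end{equation}
The operators $\nabla_i$ are orthogonal projections, so $\la\chi,K\chi\ra=\sum_i\sum_\sigma|\nabla_i\chi(\sigma)|^2$.

The first lemma is the key estimate. When $\chi$ has small kinetic energy per spin, $K$ acts on the factor $f(y)$ as $\cL$ does.

\begin{lemma}\label{lem:commutator}
Let $f=\sum_k\hat f_kP_k$ be in the domain of $\cL$. Let $\chi$ be independent of $g$, with $\|\chi\|=1$. Then
\[
\big\|K(f(y)\chi)-f(y)K\chi-(\cL f)(y)\chi\big\|\le\epsilon_N(f)+2\|\cL f\|\sqrt{\frac{\EE\la\chi,K\chi\ra}N},
\]
where $\epsilon_N(f)^2=\sum_k|\hat f_k|^2k^2\min\{1,k^2/N\}$.
\end{lemma}

\begin{proof}
Let $W(\sigma)=f(y(\sigma))$. The product rule $\nabla_i(W\chi)=W\nabla_i\chi+\chi\nabla_iW-2\nabla_iW\,\nabla_i\chi$ gives
\begin{equation}\label{eq:product}
K(W\chi)-WK\chi=(KW)\chi-2\sum_i\nabla_iW\,\nabla_i\chi .
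\end{equation}
Fix $\sigma$, and let $z_i=\sigma_ig_i$. These are i.i.d.\ standard Gaussians, and flipping $\sigma_i$ negates $z_i$. Expand $W(\sigma)$ in the orthonormal basis $\prod_iP_{\mu_i}(z_i)$ using \eqref{eq:hermite}. The coefficient of $\mu$ is $\hat f_{|\mu|}\sqrt{a_\mu}$. Passing from $W(\sigma)$ to $\nabla_iW(\sigma)$ multiplies this coefficient by $\mathbf 1\{\mu_i\text{ odd}\}$.

Passing to $KW(\sigma)$ therefore multiplies it by the number of odd entries of $\mu$, while passing to $(\cL f)(y(\sigma))$ multiplies it by $k=|\mu|$. These two numbers differ by at most $k$. They agree unless two of the $k$ balls share a box, which has probability at most $\min\{1,k^2/N\}$. Hence
\begin{equation}\label{eq:first}
\EE\big|KW(\sigma)-(\cL f)(y(\sigma))\big|^2\le\epsilon_N(f)^2 .
\end{equation}

Next, let $c_1,\dots,c_N\in\mathbb C$ be deterministic. At most $k$ entries of $\mu$ are odd, and box $i$ is occupied with probability at most $k/N$. By Cauchy--Schwarz,
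\begin{align}
\EE\Big|\sum_ic_i\nabla_iW(\sigma)\Big|^2
&=\sum_k|\hat f_k|^2\sum_{|\mu|=k}a_\mu\Big|\sum_ic_i\mathbf 1\{\mu_i\text{ odd}\}\Big|^2\notag\\
&\le\sum_k|\hat f_k|^2\,k\sum_i|c_i|^2\,\frac kN=\frac{\|\cL f\|^2}N\sum_i|c_i|^2 .\label{eq:second}
\end{align}
Condition on $\chi$. Apply \eqref{eq:first} to the first term on the right of \eqref{eq:product}, and apply \eqref{eq:second} with $c_i=\nabla_i\chi(\sigma)$ to the second. Summing over $\sigma$ and averaging over $\chi$ gives the claim.
\end{proof}

\begin{lemma}\label{lem:kinetic}
Let $\psi_t$ solve \eqref{eq:QA} with any number $M'\le M$ of constraints. Then for all $t\le T$,
\[
\EE\la\psi_t,K\psi_t\ra\le M\Lambda\min\{1,2\Lambda T\}.
\]
\end{lemma}

\begin{proof}
Write $\la A\ra_t=\la\psi_t,A\psi_t\ra$ and $\dot\lambda=\Lambda/T$. The quantity $\la K+\lambda(t)\cE\ra_t$ vanishes at $t=0$ and has derivative $\dot\lambda\la\cE\ra_t$. Therefore
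\[
\la K\ra_t=\dot\lambda\int_0^t\big(\la\cE\ra_s-\la\cE\ra_t\big)\,ds .
\]
The integrand is at most $M$, which gives the bound $M\Lambda$.

For the other bound, remove constraint $a$ from the evolution. By Duhamel's bound, this changes $\psi_s$ by at most $\int_0^T\lambda=\Lambda T/2$ in norm. So it changes the probability of violating constraint $a$ by at most $\Lambda T$. In the modified evolution that probability has mean $p$, by \eqref{eq:isometry}. Hence $|\EE\la\cE\ra_s-pM'|\le M\Lambda T$ for all $s$, and the integrand has mean at most $2M\Lambda T$.
\end{proof}

\begin{lemma}\label{lem:regular}
The solution of \eqref{eq:1d} satisfies $\|\cL f_t\|\le2\lambda(t)$.
\end{lemma}

\begin{proof}
The function $t\mapsto f_{t+s}$ solves \eqref{eq:1d} up to a residual of norm $\dot\lambda s$. Duhamel's bound gives $\|f_{t+s}-f_t\|\le\|f_s-f_0\|+s\lambda(t)$. Divide by $s$ and let $s\to0$. Since $\partial_tf_t$ vanishes at $t=0$, we get $\|\partial_tf_t\|\le\lambda(t)$. Finally, $\cL f_t=\mathrm i\,\partial_tf_t-\lambda(t)Vf_t$.
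\end{proof}

\subsection{Proof of the reduction to one dimension}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Write $\cE=\cE^0+V(y)$, where $\cE^0$ counts errors among constraints $2,\dots,M$. Let $\psi_t^0$ solve \eqref{eq:QA} with $\cE^0$ in place of $\cE$. It is independent of $g$. Define
\[
\tilde\psi_t=f_t(y)\,\psi_t^0 .
\]
Then $\tilde\psi_0=\psi_0$, and $\tilde\psi_t$ is $C^1$ in $t$ by \eqref{eq:isometry}. Both $\cE^0$ and $V(y)$ commute with multiplication by $f_t(y)$, so the potential terms cancel in the residual:
\[
\mathrm i\,\partial_t\tilde\psi_t-(K+\lambda(t)\cE)\tilde\psi_t=(\cL f_t)(y)\psi^0_t+f_t(y)K\psi^0_t-K\big(f_t(y)\psi_t^0\big).
\]
By Lemmas~\ref{lem:commutator}, \ref{lem:kinetic} and~\ref{lem:regular}, the right side has norm at most
\[
\epsilon_N(f_t)+4\lambda(t)\sqrt{\tfrac MN\,\Lambda\min\{1,2\Lambda T\}} .
\]
For each $t$ we have $\epsilon_N(f_t)\to0$ as $N\to\infty$, and $\epsilon_N(f_t)\le\|\cL f_t\|\le2\Lambda$. Duhamel's bound and dominated convergence give
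\[
\limsup_{N\to\infty}\|\psi_T-\tilde\psi_T\|\le2\Lambda T\sqrt{\alpha\Lambda\min\{1,2\Lambda T\}} .
\]
The rows are exchangeable, so $\err_N(\Lambda,T)=\|V(y)\psi_T\|^2$. By \eqref{eq:isometry}, $\|V(y)\tilde\psi_T\|=\|Vf_T\|$. The theorem follows from the triangle inequality.
\end{proof}

\subsection{Performance of quantum annealing}

\begin{proof}[Proof of Theorem~\ref{thm:quantum}(a)]
Let $T=2\pi$. Duhamel's bound gives $\|f_t-1\|\le\pi\Lambda$, and hence
\[
f_T=1-\mathrm i\int_0^{2\pi}\lambda(t)\,e^{-\mathrm i(2\pi-t)\cL}V\,dt+O(\Lambda^2)\qquad\text{in }L^2(\gamma).
\]
Write $V=\sum_k\hat V_kP_k$. For $k\ge1$ we have $\int_0^{2\pi}\lambda(t)\sin(k(2\pi-t))\,dt=\Lambda/k$. Therefore
\[
\|Vf_T\|^2=p+2\,\mathrm{Re}\la V,f_T-1\ra+O(\Lambda^2)=p-2b\Lambda+O(\Lambda^2),\qquad b=\sum_{k\ge1}\frac{\hat V_k^2}k .
\]
Here $b>0$, because $V$ is not constant. The bound in Theorem~\ref{thm:reduction} is $O(\sqrt\alpha\,\Lambda^2)$, so
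\[
\limsup_{N\to\infty}\err_N(\Lambda,2\pi)\le p-2b\Lambda+C(1+\sqrt\alpha)\Lambda^2 .
\]
Take $\Lambda=b/(C(1+\sqrt\alpha))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quantum}(b)]
We apply the standard adiabatic argument (see \cite{JRS07}) to the one-dimensional operator $H_\lambda=\cL+\lambda V$.

\smallskip
\noindent\emph{Step 1: a uniform gap.}
The operator $H_\lambda$ has discrete spectrum and a simple lowest eigenvalue $e_\lambda$. Let $\xi_\lambda$ be its positive normalized ground state, so that $\xi_0=1$. Let $e_*<\infty$ be the lowest eigenvalue of $\cL$ on $U$ with Dirichlet boundary conditions. The variational principle gives $e_\lambda\le e_*$, and so
\begin{equation}\label{eq:ground}
\|V\xi_\lambda\|^2\le e_*/\lambda .
\end{equation}

We claim that the spectral gap of $H_\lambda$ is bounded below uniformly in $\lambda\ge0$. The gap is positive and continuous in $\lambda$. So if the claim fails, the gap tends to $0$ along a sequence $\lambda\to\infty$. Along this sequence, the first two normalized eigenfunctions satisfy
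\[
\|\partial_y\xi\|^2+\lambda\|V\xi\|^2\le e_*+o(1).
\]
The embedding $H^1(\gamma)\subset L^2(\gamma)$ is compact. Passing to a subsequence, we obtain two orthonormal functions that vanish outside $U$ and have Dirichlet energy at most $e_*$. Both are Dirichlet ground states on $U$. This is impossible, because the Dirichlet ground state on an interval is simple.

\smallskip
\noindent\emph{Step 2: following the ground state.}
Let $R_\lambda$ be the inverse of $H_\lambda-e_\lambda$ on $\xi_\lambda^\perp$, extended by $R_\lambda\xi_\lambda=0$. By the uniform gap and $0\le V\le1$, perturbation theory bounds $R_\lambda$ and $\partial_\lambda R_\lambda$ uniformly in operator norm. It also gives $\partial_\lambda\xi_\lambda=-R_\lambda V\xi_\lambda$. So $\zeta_\lambda=R_\lambda\partial_\lambda\xi_\lambda$ satisfies
\[
(H_\lambda-e_\lambda)\zeta_\lambda=\partial_\lambda\xi_\lambda,\qquad\|\zeta_\lambda\|+\|\partial_\lambda\zeta_\lambda\|\le C .
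\]
Let $\Theta(t)=\int_0^te_{\lambda(s)}\,ds$ and $\tilde f_t=e^{-\mathrm i\Theta(t)}\big(\xi_{\lambda(t)}+\mathrm i\dot\lambda\,\zeta_{\lambda(t)}\big)$. Direct differentiation gives
\[
\mathrm i\,\partial_t\tilde f_t-H_{\lambda(t)}\tilde f_t=-\dot\lambda^2e^{-\mathrm i\Theta(t)}\,\partial_\lambda\zeta_{\lambda(t)} .
\]
By Duhamel's bound, with $T=\Lambda^{5/2}$ and $\Lambda\ge1$,
\[
\|f_T-e^{-\mathrm i\Theta(T)}\xi_\Lambda\|\le C(\dot\lambda+T\dot\lambda^2)\le C\Lambda^{-1/2}.
\]
Together with \eqref{eq:ground}, this gives $\|Vf_T\|\le C\Lambda^{-1/2}$.

\smallskip
\noindent\emph{Step 3: conclusion.}
The bound in Theorem~\ref{thm:reduction} is at most $2\Lambda^4\sqrt\alpha$. For $\Lambda=\alpha^{-1/9}$ this equals $2\Lambda^{-1/2}$. Hence $\limsup_N\err_N(\Lambda,T)\le C/\Lambda=C\alpha^{1/9}$.
\end{proof}

\section{Discussion}\label{sec:discussion}

Each of the three limitations stated in the introduction leads to an open problem.

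\begin{problem}
Extend Corollary~\ref{cor:thermal} to every nondecreasing schedule $\beta_t$ that starts at $0$.
\end{problem}

An initial phase at $\beta=0$ is harmless, since the state stays uniform and independent of $G$. A slow passage through $\beta\approx N^{-1/4}$ is different. The chain then moves far and becomes correlated with $G$ before it freezes. A change of measure back to a uniform start would cost a factor of about $\exp(\sqrt N)$, which Proposition~\ref{prop:paths} cannot absorb.

\begin{problem}
Show that the Metropolis chain at a fixed temperature does not beat random guessing in time $\exp(o(N))$.
\end{problem}

Beyond time $\exp(N^{1/4+o(1)})$ the chain accepts typical uphill flips. A proof would then need barriers made of many flips.

\begin{problem}
Show that at some fixed density $\alpha>0$, quantum annealing finds an exact solution in polynomial time.
\end{problem}

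The comparison in Theorem~\ref{thm:reduction} loses accuracy as $\Lambda$ and $T$ grow, so at fixed density it leaves a positive error rate. An inverse-polynomial lower bound on the spectral gap of $K+\lambda\cE$, for all $\lambda$ up to a large power of $N$, would be the natural route to exact solutions.

\end{document}
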